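\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hcf}{\mathrm{hcf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{Compatible graph tilings by local switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{incompatibility system} on a graph $G$ forbids certain pairs of adjacent edges, and a subgraph is \emph{compatible} if it contains no forbidden pair. Hu, Li, Wang and Yang proved that for every graph $H$ and every $\alpha>0$ there is $\mu>0$ with the following property. If $n$ is a large multiple of $|H|$, then every $n$-vertex graph of minimum degree at least $(1-1/\chi^*(H)+\alpha)n$ has a compatible $H$-factor in every $\mu n$-bounded incompatibility system. Here $\chi^*(H)$ is the parameter of K\"uhn and Osthus.

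We give a short proof of this theorem. Starting from an arbitrary partition of the vertices into sets of size $|H|$, we show that any one part, together with boundedly many others, can be recut into compatible copies of $H$. The proof uses no regularity lemma, no absorption and no earlier tiling theorem. Its only external tools are Hoeffding's inequality and linear programming duality.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $H$ is a fixed graph with $h$ vertices and chromatic number $r\ge2$. (For an edgeless $H$ there is nothing to prove.) An \emph{$H$-factor} of a graph $G$ is a family of copies of $H$ in $G$ whose vertex sets partition $V(G)$.

\subsection{Perfect graph tilings}

The minimum degree that forces a $K_r$-factor was found by Hajnal and Szemer\'edi~\cite{HS}. Alon and Yuster~\cite{AY} showed that minimum degree $(1-1/r+o(1))n$ suffices for every $r$-chromatic $H$. Koml\'os~\cite{Kom} showed that if $o(n)$ vertices may stay uncovered, then $r$ can be replaced by the \emph{critical chromatic number}
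\[
\chi_{cr}(H):=\frac{(r-1)h}{h-\sigma(H)},
\]
where $\sigma(H)$ is the least size of a colour class in any proper $r$-colouring of $H$. Shokoufandeh and Zhao~\cite{SZ} reduced the number of uncovered vertices to a constant.

Which of $r$ and $\chi_{cr}(H)$ governs $H$-factors is a matter of divisibility. Let $D(H)$ be the set of differences between the sizes of two classes in a proper $r$-colouring of $H$, over all such colourings. Let $\hcf_\chi(H)$ be the highest common factor of $D(H)$, taken to be $\infty$ if $D(H)=\{0\}$. Let $\hcf_c(H)$ be the highest common factor of the orders of the components of $H$. One writes $\hcf(H)=1$ if either
\begin{itemize}
\item $r\ge3$ and $\hcf_\chi(H)=1$, or
\item $r=2$, $\hcf_\chi(H)\le2$ and $\hcf_c(H)=1$.
\end{itemize}
Put $\chi^*(H):=\chi_{cr}(H)$ if $\hcf(H)=1$, and $\chi^*(H):=r$ otherwise. Since $1\le\sigma(H)\le h/r$, we have
\begin{equation}\label{eq:chi}
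r-1<\chi_{cr}(H)\le\chi^*(H)\le r.
\end{equation}

\begin{theorem}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
There is a constant $C=C(H)$ such that, for all large $n\in h\mathbb N$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/\chi^*(H))n+C$ has an $H$-factor.
\end{theorem}

These results are quoted as background. Our proof uses none of them.

\subsection{Motivation}

One way to test the robustness of a theorem like Theorem~\ref{thm:KO} is to forbid some pairs of edges from being used together. The following notion is due to Krivelevich, Lee and Sudakov~\cite{KLS}. It extends both proper edge-colouring constraints and the transition systems of Kotzig~\cite{Kot}.

\begin{defn}[Incompatibility system]
An \emph{incompatibility system} $(G,\F)$ is a graph $G$ together with a set $\F$ of pairs $\{vu,vw\}$ of distinct adjacent edges. The two edges of such a pair are \emph{incompatible}. A subgraph of $G$ is \emph{compatible} if it contains no pair from $\F$. The system is \emph{$\Delta$-bounded} if, for every vertex $v$ and edge $vu$, at most $\Delta$ edges $vw$ are incompatible with $vu$. It is an \emph{$(n,\delta,\mu)$-incompatibility system} if $|G|=n$, $\delta(G)\ge\delta n$ and it is $\mu n$-bounded.
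\end{defn}

It was shown in~\cite{KLS} that for some $\mu>0$ and all large $n$, every $(n,\frac12,\mu)$-incompatibility system has a compatible Hamilton cycle. Behague, Di Braccio, Granet and Lo~\cite{BDGL} obtained much better values of $\mu$ when the degree is slightly larger. Cheng, Hu and Yang~\cite{CHY} treated powers of Hamilton cycles.

\subsection{Main result and discussion}

Our purpose is to give a short proof of the corresponding theorem for $H$-factors.

\begin{theorem}[Hu, Li, Wang and Yang~\cite{HLWY}]\label{thm:main}
For every $H$ and $\alpha>0$ there is $\mu>0$ such that, for all large $n\in h\mathbb N$, every $(n,1-\frac1{\chi^*(H)}+\alpha,\mu)$-incompatibility system has a compatible $H$-factor. If $H$ is complete $r$-partite with $r\ge3$, then the statement becomes false when $\alpha$ is replaced by $0$.
\end{theorem}

The proof in~\cite{HLWY} has two halves. An almost perfect tiling comes from the regularity lemma, a counting lemma for compatible subgraphs and the theorem of Shokoufandeh and Zhao. It is completed with an absorbing set, whose construction needs reachability partitions, a merging process for lattices and Montgomery's absorption technique~\cite{Mon}. We replace both halves by one switching step, which increases the number of tiles whenever the tiling is not perfect. Taking $\F=\emptyset$, we also obtain Theorem~\ref{thm:KO} with $o(n)$ in place of $C$, and hence the Alon--Yuster theorem.

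The argument combines ideas from two main sources. The first is the work of Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY} on rainbow factors. They pick a few random tiles of an existing factor and cut across them, in the spirit of the matching theorem of Daykin and H\"aggkvist~\cite{DH}. They retile each piece using the uncoloured degree threshold, which they take as given, and finish with the local lemma. The second is Lang's tiling framework~\cite{Lang}, which gives a regularity-free proof of the asymptotic form of Theorem~\ref{thm:KO}; see also~\cite{LS}. From it we take the use of complete blow-ups of random samples of bounded size, and the division of the tiling problem into space, divisibility and covering conditions. Blow-ups formed from whole tiles also occur in recent work of Lin and Yang~\cite{LY}.

What we add is to switch in an \emph{arbitrary} partition into $h$-sets, and to choose the parts so that each piece of the cut is a complete blow-up. The pieces can then be tiled directly, and neither an almost perfect tiling nor an absorbing structure is needed.

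\subsubsection{A space barrier}

The last assertion of Theorem~\ref{thm:main} follows from the next proposition, since $\mu$ may be taken arbitrarily small. The construction is that of~\cite{HLWY}, slightly simplified, and starts from the extremal graphs of~\cite{Kom,KO}.

\begin{prop}\label{prop:lower}
Suppose that $r\ge3$ and that every edge of $H$ lies in a triangle, as is the case when $H$ is complete $r$-partite. Let $0<\mu<\sigma(H)/h$. For all large $n\in h\mathbb N$, some $(n,1-\frac1{\chi^*(H)}+\frac\mu2,\mu)$-incompatibility system has no compatible $H$-factor.
\end{prop}

\begin{proof}
We first choose a complete $r$-partite graph $G_0$ on $n$ vertices, with parts $V_1,\dots,V_r$, that has no $H$-factor. Note that the parts induce a proper $r$-colouring of each copy of $H$ in $G_0$.

If $\hcf(H)=1$, let $|V_1|=\sigma(H)n/h-1$ and make the other parts as equal as possible. Each copy of $H$ uses at least $\sigma(H)$ vertices of $V_1$, so there is no $H$-factor. Otherwise, let $|V_1|=\lfloor n/r\rfloor+1$ and $|V_2|=\lfloor n/r\rfloor$, and make the other parts as equal as possible. An $H$-factor would express $|V_1|-|V_2|=1$ as an integer combination of elements of $D(H)$, which is impossible as $\hcf_\chi(H)\ne1$. In both cases
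\[
\sigma(H)n/h-2\le|V_i|\le n/\chi^*(H)+2\qquad\text{for all }i.
\]

Let $d:=2\lfloor\mu n/2\rfloor$, so that $d<|V_i|$ for large $n$. Form $G$ by adding a $d$-regular graph (a power of a cycle, say) on each $V_i$. Then $\delta(G)\ge(1-1/\chi^*(H)+\mu)n-4$, which is enough for large $n$. Declare two edges $vu$ and $vw$ incompatible whenever $uw$ is an added edge. This system is $d$-bounded, and no compatible triangle contains an added edge. Hence every compatible copy of $H$ lies in $G_0$, and there is no compatible $H$-factor.
\end{proof}

Section~\ref{sec:prelim} deduces the first assertion of Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:switch} and~\ref{sec:tile}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $[s]=\{1,\dots,s\}$. The all-ones vector is $\one$, and the $x$th unit vector is $\bu_x$. A vertex always counts as one of its own non-neighbours. We quote two standard facts.

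\begin{fact}[Hoeffding~\cite{Hoe}]\label{fact:hoe}
If $Y$ is binomial with parameters $s$ and $p$, then $\mathbb P(Y\ge ps+\varepsilon s)\le e^{-2\varepsilon^2s}$ for every $\varepsilon>0$.
\end{fact}

\begin{fact}[Stiemke~\cite{Sti}]\label{fact:sti}
Let $\mathbf a_1,\dots,\mathbf a_N\in\mathbb Q^s$. Either $\sum_i c_i\mathbf a_i=\mathbf 0$ for some positive integers $c_1,\dots,c_N$, or there is $\boldsymbol\lambda\in\mathbb R^s$ such that $\boldsymbol\lambda\cdot\mathbf a_i\ge0$ for all $i$, with strict inequality for some $i$.
\end{fact}

This variant of Farkas' lemma is usually stated with positive real $c_i$. Rational solutions of a rational linear system are dense among its real solutions, so we may take the $c_i$ rational and clear denominators.

\subsection{Proof strategy and main tools}

Partition $V(G)$ into $h$-sets, and suppose that some part $X$ does not span a compatible copy of $H$. We write $X$ and some randomly chosen parts as the columns of an array with $h$ rows. With positive probability, every row is free of incompatible pairs and carries a graph of the following kind.

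\begin{defn}[Template]
An \emph{$(s,\theta)$-template} is a graph $R$ on $\{0,1,\dots,s\}$ in which every vertex has fewer than $\theta s$ non-neighbours in $[s]$. Its \emph{blow-up} $R(b)$ is obtained by replacing each $i\in[s]$ by an independent set of $b$ vertices, keeping $0$ as a single vertex, and replacing each edge by a complete bipartite graph. Thus $R(b)$ has $sb+1$ vertices.
\end{defn}

\begin{lemma}[Switching lemma]\label{lem:switch}
Let $\theta,\alpha>0$, and let $s$ be large in terms of $h$ and $\alpha$. For every $b\in\mathbb N$ there is $\mu>0$ such that the following holds for all large $n\in h\mathbb N$. Let $(G,\F)$ be an $(n,1-\theta+\alpha,\mu)$-incompatibility system, let $\cP$ be a partition of $V(G)$ into $h$-sets, and let $X\in\cP$. Then there is $\cQ\subseteq\cP$ with $X\in\cQ$ whose union can be partitioned into sets $U_1,\dots,U_h$ such that, for every $t\in[h]$,
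\begin{enumerate}
\item[(1)] $G[U_t]$ is compatible;
\item[(2)] $G[U_t]$ contains a spanning copy of $R_t(b)$ for some $(s,\theta)$-template $R_t$.
\end{enumerate}
\end{lemma}

The second lemma tiles the rows. It does not involve incompatibility.

\begin{lemma}[Tiling lemma]\label{lem:tile}
Let $R$ be an $(s,1/\chi^*(H))$-template. Then $R(b)$ has an $H$-factor for every sufficiently large $b$ such that $h$ divides $sb+1$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Put $\theta:=1/\chi^*(H)$, and fix $s\equiv-1\pmod h$ large enough for Lemma~\ref{lem:switch}. There are finitely many $(s,\theta)$-templates. So by Lemma~\ref{lem:tile} we can fix $b\equiv1\pmod h$ such that $R(b)$ has an $H$-factor for every such template $R$. Take $\mu$ from Lemma~\ref{lem:switch}, let $n\in h\mathbb N$ be large, and let $(G,\F)$ be an $(n,1-\theta+\alpha,\mu)$-incompatibility system.

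Call an $h$-set \emph{good} if it is the vertex set of a compatible copy of $H$. Choose a partition $\cP$ of $V(G)$ into $h$-sets with as many good parts as possible, and suppose that some $X\in\cP$ is not good. Take $\cQ$ and $U_1,\dots,U_h$ from Lemma~\ref{lem:switch}. By (2), each $G[U_t]$ has an $H$-factor, and by (1) its copies of $H$ are compatible. So the union of $\cQ$ can be partitioned into $|\cQ|$ good sets. Replacing $\cQ$ by these sets increases the number of good parts, a contradiction.

Hence all parts of $\cP$ are good. Since incompatible edges share a vertex, the corresponding copies of $H$ form a compatible $H$-factor. The last assertion of the theorem follows from Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}
A reader who is willing to assume Theorem~\ref{thm:KO} can skip Section~\ref{sec:tile}. Apply Lemma~\ref{lem:switch} with $b=1$, with $\theta=1/\chi^*(H)-\alpha/2$ and with $\alpha/2$ in place of $\alpha$. Each $G[U_t]$ then has $s+1$ vertices and minimum degree above $(1-1/\chi^*(H)+\alpha/2)s$. For large $s\equiv-1\pmod h$ it has an $H$-factor by Theorem~\ref{thm:KO}, and the proof ends as above.
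\end{remark}

\section{Finding a compatible switching}\label{sec:switch}

\subsection{Counting boxes}

We need the counting form of Erd\H os's theorem on complete partite hypergraphs~\cite{Erd,ES}, and include the usual proof.

\begin{lemma}\label{lem:box}
Let $\Omega$ be a finite non-empty set, and let $\cE\subseteq\Omega^s$ satisfy $|\cE|\ge\rho|\Omega|^s$, where $\rho>0$. Choose $\omega_{i,j}\in\Omega$, for $i\in[s]$ and $j\in[b]$, independently and uniformly. With probability at least $\rho^{b^s}$,
\begin{equation}\label{eq:box}
(\omega_{1,j_1},\dots,\omega_{s,j_s})\in\cE\qquad\text{for all }j_1,\dots,j_s\in[b].
\end{equation}
\end{lemma}

\begin{proof}
For $0\le\ell\le s$, let $A_\ell$ be the event that \eqref{eq:box} holds for all choices with $j_{\ell+1}=\dots=j_s=1$. Then $\mathbb P(A_0)\ge\rho$. For $\ell\ge1$, condition on all $\omega_{i,j}$ with $i\ne\ell$, and let $Z$ be the conditional probability of $A_{\ell-1}$. Now $A_{\ell-1}$ is a condition on $\omega_{\ell,1}$ alone, and $A_\ell$ says that each of $\omega_{\ell,1},\dots,\omega_{\ell,b}$ satisfies this condition. By convexity,
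\[
\mathbb P(A_\ell)=\mathbb E[Z^b]\ge(\mathbb EZ)^b=\mathbb P(A_{\ell-1})^b.
\]
Therefore $\mathbb P(A_s)\ge\rho^{b^s}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:switch}}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $s$ be so large that $\alpha s\ge2$ and $h(s+1)e^{-\alpha^2s/2}\le\frac12$. Given $b$, put
\[
k:=sb+1,\qquad \rho:=2^{-1-h\binom{s+1}2},\qquad \mu:=\frac{\rho^{b^s}}{2hk^3},
\]
and suppose that $n>2hk^2\rho^{-b^s}$.

A \emph{column} is an ordering $\omega=(\omega(1),\dots,\omega(h))$ of a part of $\cP$. Let $\Omega$ be the set of all columns. If $\omega\in\Omega$ is uniformly random, then for each $t\in[h]$ the vertex $\omega(t)$ is uniformly distributed on $V(G)$. Fix an ordering $\omega_0$ of $X$. The \emph{pattern} of a tuple $(\omega_1,\dots,\omega_s)\in\Omega^s$ is the sequence $(R_1,\dots,R_h)$ of graphs on $\{0,\dots,s\}$ defined by
\[
ij\in E(R_t)\iff\omega_i(t)\,\omega_j(t)\in E(G).
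\]

Choose the tuple uniformly at random. Fix $t\in[h]$ and $i\in\{0,\dots,s\}$, and condition on $\omega_i$. The events $ij\notin E(R_t)$, for $j\in[s]\setminus\{i\}$, are independent and have the same probability $p\le\theta-\alpha$. So the number of non-neighbours of $i$ in $[s]$ is stochastically at most $1+Y$, where $Y$ is binomial with parameters $s$ and $p$. As $\theta s-1\ge ps+\alpha s/2$, Fact~\ref{fact:hoe} shows that this number is at least $\theta s$ with probability at most $e^{-\alpha^2s/2}$. By a union bound over $t$ and $i$, at least half of all tuples have a pattern consisting of $(s,\theta)$-templates. There are at most $2^{h\binom{s+1}2}$ patterns. Hence we can fix a sequence $(R_1,\dots,R_h)$ of $(s,\theta)$-templates such that the set $\cE$ of tuples with this pattern satisfies $|\cE|\ge\rho|\Omega|^s$.

Now choose columns $\omega_{i,j}$ as in Lemma~\ref{lem:box}. Together with $\omega_0$ they form an array with $h$ rows and $k$ columns. We exclude two kinds of bad event.
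\begin{itemize}
\item \emph{Two columns of the array are orderings of the same part.} For a given pair of columns this has probability $h/n$.
\item \emph{Some row has entries $v,u,w$, in three different columns, such that $vu$ and $vw$ are incompatible edges.} Fix the row and the three columns. By the symmetry between $u$ and $w$, we may assume that $w$ is not in the fixed column $\omega_0$. Given $v$ and $u$, the vertex $w$ is uniform on $V(G)$, and at most $\mu n$ of its values are bad. So the probability is at most $\mu$.
\end{itemize}
The probability that any bad event occurs is at most $k^2h/n+hk^3\mu<\rho^{b^s}$. By Lemma~\ref{lem:box}, there is an array that satisfies \eqref{eq:box} and in which no bad event occurs.

Let $\cQ$ be the set of the $k$ distinct parts appearing as columns, and let $U_t$ be the set of entries in row $t$. Then $X\in\cQ$, the sets $U_t$ partition the union of $\cQ$, and (1) holds. For (2), let $\omega_0(t)$ play the role of the vertex $0$ of $R_t(b)$, and let $\omega_{i,1}(t),\dots,\omega_{i,b}(t)$ be the vertices replacing $i$. Any two columns $\omega_{i,j}$ and $\omega_{i',j'}$ with $i\ne i'$ occur together in one of the tuples in \eqref{eq:box}, and all these tuples have pattern $(R_1,\dots,R_h)$. So $\omega_{i,j}(t)\,\omega_{i',j'}(t)\in E(G)$ whenever $ii'\in E(R_t)$. Likewise $\omega_0(t)\,\omega_{i,j}(t)\in E(G)$ whenever $0i\in E(R_t)$. This proves (2).
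\end{proof}

\section{Tiling a blow-up}\label{sec:tile}

In this section $R$ is a fixed $(s,1/\chi^*(H))$-template. Let $m$ be the largest number of non-neighbours that a vertex of $R$ has in $[s]$, so that $1\le m<s/\chi^*(H)$. Any $j$ vertices have at most $jm$ non-neighbours in $[s]$ between them, which gives the following.

\begin{fact}\label{fact:nbr}
If $j\le\chi^*(H)$, then any $j$ vertices of $R$ have a common neighbour in $[jm+1]\subseteq[s]$.
\end{fact}

By \eqref{eq:chi}, this applies to every $j\le r-1$. In particular, any clique of $R$ with fewer than $r$ vertices extends to a $K_r$ by adding vertices of $[s]$.

The \emph{index vector} of a homomorphism $\phi\colon H\to R$ is $(|\phi^{-1}(1)|,\dots,|\phi^{-1}(s)|)$. Let $I$ be the set of index vectors of the homomorphisms from $H$ to $R-0$. It is finite and non-empty, and each of its members has coordinate sum $h$. We study first the positive combinations of $I$, and then its integer combinations.

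\subsection{Space}

The next claim is a fractional version of Koml\'os's theorem~\cite{Kom}. Proving such statements by duality is a known technique; see, for example,~\cite{MS}.

\begin{claim}\label{cl:space}
There are positive integers $q$ and $c_\bv$, for $\bv\in I$, such that $\sum_{\bv\in I}c_\bv\bv=q\one$.
\end{claim}

\begin{proof}
Apply Fact~\ref{fact:sti} to the vectors $\bv-\frac hs\one$ with $\bv\in I$. The first alternative gives the claim, so suppose that the second holds for some $\boldsymbol\lambda$. Our vectors have coordinate sum $0$, so $\boldsymbol\lambda$ is not constant. Relabel $[s]$ so that $\lambda_1\le\dots\le\lambda_s$.

Using Fact~\ref{fact:nbr}, greedily choose a clique $z_1,\dots,z_r$ in $R-0$ with $z_j\le(j-1)m+1$ for all $j$. Take a proper colouring of $H$ with class sizes $h_1\ge\dots\ge h_r=\sigma(H)$. Map its $j$th class to $z_j$, and let $\bv\in I$ be the resulting index vector. We show that
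\begin{equation}\label{eq:partial}
v_1+\dots+v_\ell>\frac{\ell h}s\qquad\text{for all }1\le\ell<s.
\end{equation}
Put $j:=\lceil\ell/m\rceil$, so that $(j-1)m+1\le\ell\le jm$. If $j\ge r$, then $z_1,\dots,z_r\le\ell$, and the left side of \eqref{eq:partial} equals $h$. If $j\le r-1$, then $z_1,\dots,z_j\le\ell$, and the left side is at least
\[
h_1+\dots+h_j\ge j\cdot\frac{h-\sigma(H)}{r-1}=\frac{jh}{\chi_{cr}(H)}\ge\frac{jh}{\chi^*(H)}>\frac{jmh}s\ge\frac{\ell h}s.
\]
This proves \eqref{eq:partial}. Since $\boldsymbol\lambda$ is non-decreasing and not constant, summation by parts gives
\[
\boldsymbol\lambda\cdot\Bigl(\bv-\frac hs\one\Bigr)=\sum_{\ell=1}^{s-1}(\lambda_\ell-\lambda_{\ell+1})\Bigl(v_1+\dots+v_\ell-\frac{\ell h}s\Bigr)<0,
\]
contrary to the choice of $\boldsymbol\lambda$.
\end{proof}

\subsection{Divisibility}

Let $L$ be the subgroup of $\mathbb Z^s$ generated by $I$. The exchanges of colour classes and components used below are those of~\cite{KO,HLWY}, and the lattice viewpoint comes from Keevash and Mycroft~\cite{KM}.

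\begin{claim}\label{cl:div}
$L$ contains every vector of $\mathbb Z^s$ whose coordinate sum is divisible by $h$.
\end{claim}

\begin{proof}
For $x,y\in[s]$, write $x\sim y$ if $\bu_x-\bu_y\in L$. This is an equivalence relation, and it suffices to show that $x\sim y$ for all $x,y$. Indeed, $L$ then contains all integer vectors with sum $0$, as well as a vector with sum $h$.

Suppose first that $\hcf(H)\ne1$, so that $\chi^*(H)=r$. Fact~\ref{fact:nbr} now applies to $r$ vertices, so we can greedily find a $K_{r-1}$ in $R-0$ all of whose vertices are adjacent to both $x$ and $y$. Map $r-1$ colour classes of $H$ to the vertices of this clique, and the last class to $x$. Moving one vertex of the last class from $x$ to $y$ gives another homomorphism. The two index vectors differ by $\bu_x-\bu_y$, so $x\sim y$.

Now suppose that $\hcf(H)=1$. Let $xy$ be an edge of $R-0$, and extend it to a $K_r$ in $R-0$. Given $d\in D(H)$, take a proper $r$-colouring with two classes whose sizes differ by $d$. Map its classes to the vertices of the clique, with these two classes going to $x$ and $y$. Exchanging the two classes shows that $d(\bu_x-\bu_y)\in L$. Therefore
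\begin{equation}\label{eq:hcf}
\hcf_\chi(H)\,(\bu_x-\bu_y)\in L\qquad\text{for every edge $xy$ of }R-0.
\end{equation}
If $r\ge3$, then $\hcf_\chi(H)=1$, so adjacent vertices are equivalent. Any two vertices have a common neighbour in $[s]$ by Fact~\ref{fact:nbr}, and we are done.

Finally, let $r=2$. As $\hcf_c(H)=1$, some component of $H$ has odd order. Map $H$ to an edge $xy$ of $R-0$, and exchange the two sides of this component. This changes the index vector by an odd multiple of $\bu_x-\bu_y$. Since $2(\bu_x-\bu_y)\in L$ by \eqref{eq:hcf}, adjacent vertices are again equivalent. Now let $x,y\in[s]$ be arbitrary, with neighbours $x',y'\in[s]$ respectively. Map $H$ to the edge $xx'$, and then move one component $C$ to the edge $yy'$. As $x\sim x'$ and $y\sim y'$, the two index vectors differ by $|C|(\bu_x-\bu_y)$ modulo $L$. Hence $|C|(\bu_x-\bu_y)\in L$ for every component $C$, and $\hcf_c(H)=1$ gives $x\sim y$.
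\end{proof}

\subsection{Proof of Lemma~\ref{lem:tile}}

\begin{proof}[Proof of Lemma~\ref{lem:tile}]
We first cover the vertex $0$. By Fact~\ref{fact:nbr}, there is a clique $0,z_1,\dots,z_{r-1}$ in $R$, and $z_1,\dots,z_{r-1}$ have a common neighbour $z_r\in[s]$. Map the colour classes of $H$ to $z_1,\dots,z_r$, and then move one vertex of the last class to $0$. This gives a homomorphism $H\to R$ that uses $0$ exactly once. Its index vector $\bw$ has coordinate sum $h-1$.

Take $q$ and $c_\bv$ from Claim~\ref{cl:space}. Comparing coordinate sums there shows that $h$ divides $sq$. Suppose that $h$ divides $sb+1$, and write $b=aq+b'$ with $0\le b'<q$. The coordinate sum of $b'\one-\bw$ is
\[
sb'-(h-1)\equiv sb+1\equiv0\pmod h.
\]
By Claim~\ref{cl:div}, we have $b'\one-\bw=\sum_{\bv\in I}d_\bv\bv$ for some integers $d_\bv$, which we may choose to depend on $b$ only through $b'$. Then
\[
b\one=\bw+\sum_{\bv\in I}(ac_\bv+d_\bv)\bv.
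\]
There are only $q$ values of $b'$, and every $c_\bv$ is positive. So all the coefficients are non-negative once $b$ is large. We thus have a list of homomorphisms $H\to R$ which together use $0$ exactly once and each $i\in[s]$ exactly $b$ times. Assign the $b$ uses of $i$ to the $b$ different vertices that replace $i$ in $R(b)$. This turns the list into an $H$-factor of $R(b)$.
\end{proof}

\end{document}
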